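\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\F}{\mathbf F}
\newcommand{\W}{\mathcal W}
\newcommand{\Wb}{\overline{\mathcal W}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\eps}{\varepsilon}
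\newcommand{\dd}{\,\mathrm d}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\pt}[1]{\llbracket #1\rrbracket}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\dist}{dist}

\title[Gradient flows of integral currents: balance and mass bound]{Rate-dependent gradient flows of integral currents: energy balance and removal of the mass bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Ce\v s\'ik, Kampschulte and Rindler recently constructed rate-dependent gradient flows of integral currents as space-time varicurrents. Their solutions satisfy an energy-dissipation inequality from the initial time and depend on a prescribed bound for the mass of the slices. We prove an existence theorem which contains theirs, needs no such bound, and replaces the inequality by a balance between any two times. It applies to all lower semicontinuous coercive energies and to general convex superlinear dissipations. The balance involves a hidden energy, which can be made uniformly as small as desired, and a singular loss, which occurs only at energy jumps and at states of infinite slope. Examples show that neither can be omitted. For anisotropic line tension with a smooth nonlocal interaction and quadratic dissipation, in any dimension and codimension, the solutions without mass bound coincide with the classical flow for as long as it exists.
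\end{abstract}

\maketitle

\section{Introduction}

Dislocation lines in a crystal move at a speed that depends on the force acting on them, and in doing so they merge, split and annihilate. Hudson and Rindler \cite{HR} describe such a motion by the surface that the lines sweep out in space-time, and \cite{Rin} develops the corresponding theory of integral currents. For a superlinear dissipation this class is too small, because fine oscillations lower the cost of a motion \cite{MM}. \v Ce\v s\'ik, Kampschulte and Rindler \cite{CKR} therefore introduced \emph{varicurrents}. At almost every time, a varicurrent $\mu$ has a slice $\mu(t)$, which is a measure on triples $(x,\tau,v)$ of position, orientation and normal velocity. Forgetting $v$ gives an oriented varifold $\hmu(t)$, whose barycenter is an integral $k$-cycle $T_\mu(t)$. The slice may have more mass than this cycle. We call the difference \emph{hidden mass}.

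The main result of \cite{CKR} is as follows. Fix $1<p<\infty$ and $\gamma>0$, and put $p'=p/(p-1)$ and $\cR_p(\nu)=\frac1p\int|v|^p\dd\nu$. Let $X_\gamma$ be the set of integral $k$-cycles in $\overline\Omega$ of mass at most $\gamma$, and let $\cY_\gamma(T)$ be the set of trajectories that start at $T$ and have slice masses at most $\gamma$. For an energy $\W$ set
\begin{equation}\label{eq:Pgamma}
\cP^+_\gamma(T)=\sup_{\mu\in\cY_\gamma(T)}\limsup_{h\downarrow0}\frac1h\Bigl[\W(T)-\W(T_\mu(h))-\int_0^h\cR_p(\mu(t))\dd t\Bigr],
\end{equation}
and let $\cP_\gamma^-$ be the lower semicontinuous envelope of $\cP^+_\gamma$ on $X_\gamma$. Suppose that $\W\ge0$ is lower semicontinuous, coercive, and bounded on sets of bounded mass. Then \cite[Theorem~3.32]{CKR} provides, for each $T_0\in X_\gamma$, an \emph{EDI solution}, that is, a $\mu\in\cY_\gamma(T_0)$ with
\begin{equation}\label{eq:CKR}
\W(T_\mu(t))+\int_0^t\bigl[\cR_p(\mu(s))+\cP^-_\gamma(T_\mu(s))\bigr]\dd s\le\W(T_0)\qquad\text{for all }t\ge0.
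\end{equation}
Equality is obtained in \cite[Corollary~4.2]{CKR} under two further hypotheses: that $\cP_\gamma^+$ is lower semicontinuous, and that $\W\circ T_\mu$ is locally absolutely continuous.

This leaves open what holds without these two hypotheses, and whether $\gamma$ can be removed. The second question affects the model itself. Hidden mass reduces the dissipation and costs no energy, so $\gamma$ enters the speed of the flow. For $\W=\M$ the solutions of \eqref{eq:CKR} need not move by mean curvature, and for $\gamma=\infty$ there may be none (Example~\ref{ex:gamma}).

We address both questions with one theorem. We compute the slope with competitors whose hidden mass vanishes at the starting time, and we relax it while keeping track of the varifold and of the energy level. This gives a function $\cP(V,e)$ that involves no mass bound. For every initial cycle of finite energy and every $\delta>0$ we construct a varicurrent $\mu$ and a function $E$ with $E(0)=\W(T_0)$ such that
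\begin{equation}\label{eq:intro}
\begin{gathered}
E(t)+\int_s^t\bigl[\cR(\mu(r))+\cP(\hmu(r),E(r))\bigr]\dd r+\sigma((s,t])=E(s),\\
\W(T_\mu(t))\le E(t)\le\W(T_\mu(t))+\delta
\end{gathered}
\end{equation}
for all $0\le s\le t$. Here $\cR$ is a general convex superlinear dissipation potential. The measure $\sigma\geq0$ is carried by the null set of times at which $E$ jumps or the limiting slope is infinite. For continuous energies $E(t)=\W(T_\mu(t))$, and for line-tension energies $E(t)$ is, for a.e.\ $t$, the energy of the varifold $\hmu(t)$. The theorem also permits competitors with a prescribed mass budget, and the constant budget $\gamma$ yields solutions of \eqref{eq:CKR}.

The weighted energy-dissipation scheme of \cite{CKR} needs $\gamma$ for compactness. We instead concatenate, transfinitely, short trajectories that almost realize the slope. This is in the spirit of the ordering principle of Brezis and Browder \cite{BB} and of the constructions of descent curves in \cite{MST,DIL}. Those constructions use a distance, which is not available here. The monotone function $E$ is familiar from \cite[Chapter~2]{AGS}, and relaxation followed by convexification from \cite{RS}. We turn the inequality into a balance by a change of time; reparametrizations of gradient flows are studied in \cite{DIL,Fl}. Restarting a solution to keep its energy defect small is a device from fluid dynamics \cite{FJL,ELS}.

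For the area of hypersurfaces, Hensel and Laux \cite{HL} introduced varifold solutions based on an energy-dissipation inequality and proved weak-strong uniqueness; see \cite{LSU} for anisotropic perimeters. Our uniqueness proof adapts the calibration method of these works and of \cite{JS,FHLS} to arbitrary codimension, nonlocal energies and nonlinear mobilities. Other well-posedness results for regularized dislocation dynamics can be found in \cite{Hud,FGW}.

The results are organized as follows.
\begin{itemize}
\item \textbf{Existence without a mass bound.} Section~\ref{sec:existence} constructs solutions of an energy-dissipation inequality between any two times (Theorem~\ref{thm:EDI}). No upper bound on the energy is needed.
\item \textbf{Unconditional energy balance.} Section~\ref{sec:balance} proves the main result, Theorem~\ref{thm:main}, which gives \eqref{eq:intro}. In particular, \eqref{eq:CKR} has a solution with equality for every continuous energy with finite $\cP^-_\gamma$, and hence for every energy that is Lipschitz in the flat norm (Corollary~\ref{cor:gamma}).
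\item \textbf{Optimality.} In general one can have neither $\delta=0$ (Example~\ref{ex:comb}) nor $\sigma=0$ (Example~\ref{ex:cantor}).
\item \textbf{Weak-strong uniqueness.} Section~\ref{sec:ws} makes all terms of the balance explicit for line-tension energies. It then shows that our solutions agree with the classical flow if $p\le2$, and for all $p$ if the classical velocity does not vanish (Theorem~\ref{thm:ws}). This restriction on $p$ cannot be dropped.
\end{itemize}

\subsection{Three examples}

The calculations for the following examples are in the Appendix. In each of them the dissipation is $\cR_p$ and the energy satisfies all assumptions of \cite{CKR}.

\begin{example}[Dependence on the mass bound]\label{ex:gamma}
Let $\Omega$ be the unit ball, $k\ge1$ and $\W=\M$. Then
\begin{equation}\label{eq:slope-gamma}
\cP_\gamma^-(T)\ge\gamma k^{p'}/p'\qquad\text{for all }T\in X_\gamma\setminus\{0\}.
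\end{equation}
Hence every solution of \eqref{eq:CKR} reaches the zero current by the time $p'\M(T_0)/(\gamma k^{p'})$. For $p=2$ and large $\gamma$, a given sphere shrinking by mean curvature is therefore not an EDI solution. If the mass bound is simply deleted from the definitions, no EDI solution starts from any $T_0\ne0$.
\end{example}

The other two examples concern a single point, so $k=0$. Given a bounded lower semicontinuous $w\colon\overline\Omega\to[0,\infty)$, put $\W(\pt x)=w(x)$, and $\W(T)=1+\sup w+\M(T)$ for all other $T$. The conclusions hold for all solutions of \eqref{eq:CKR} with $\gamma=1$, and also for all $\cP$-solutions in the sense of Definition~\ref{def:solution}.

\begin{example}[Hidden energy is unavoidable]\label{ex:comb}
There is such a function $w$ on a ball in $\R^3$ for which no solution starting at $\pt0$ has an energy $t\mapsto\W(T_\mu(t))$ that agrees almost everywhere with a nonincreasing function.
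\end{example}

\begin{example}[Singular loss is unavoidable]\label{ex:cantor}
There is a continuous $w$ on an interval for which no solution starting at $\pt0$ has a locally absolutely continuous energy.
\end{example}

\section{Space-time varicurrents}

\subsection{Notation and preliminaries}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain and $0\le k<d$. We write $X$ for the integral $k$-cycles supported in $\overline\Omega$, $\M$ for mass, $X_M=\{T\in X:\M(T)\le M\}$, and $\F$ for the integral flat norm in $\R^d$. We use slicing and the following results of Federer and Fleming \cite[4.2--4.3]{Fed}. A weak${}^*$ limit of integral currents with uniformly bounded supports, masses and boundary masses is integral (the closure theorem). The space $(X_M,\F)$ is compact, and its topology is the weak${}^*$ topology.

Let $\mathcal O^k$ be the set of unit simple $k$-vectors in $\R^d$. An \emph{oriented varifold} is a finite positive measure $V$ on $\overline\Omega\times\mathcal O^k$. Its barycenter is the current
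\[
\langle T[V],\omega\rangle=\int\langle\tau,\omega(x)\rangle\dd V(x,\tau).
\]
We put $\cV=\{V:T[V]\in X\}$ and $\cV_M=\{V\in\cV:\M(V)\le M\}$. Weak${}^*$ convergence in $\cV$ is metrized by the norm $\|\cdot\|_*$ dual to the bounded Lipschitz functions. The sets $\cV_M$ are compact, and $V\mapsto T[V]$ is continuous into $(X,\F)$. Each $T\in X$ is the barycenter of $V_T=\|T\|\otimes\delta_{\vec T}$. By strict convexity of the Euclidean ball,
\begin{equation}\label{eq:elementary}
\M(T[V])\le\M(V),\qquad\text{with equality only if }V=V_{T[V]}.
\end{equation}

Let $\cZ=\{(x,\tau,v)\in\overline\Omega\times\mathcal O^k\times\R^d:v\perp\tau\}$. For a finite positive measure $\nu$ on $\cZ$, let $\widehat\nu$ be its $(x,\tau)$-marginal. The \emph{dissipation potential} is $\cR(\nu)=\int R\dd\nu$, where $R\colon\cZ\to[0,\infty]$ satisfies:
\begin{enumerate}[label=(R\arabic*)]
\item $R$ is lower semicontinuous and convex in $v$, and $R(x,\tau,0)=0$;
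\item\label{R2} $R(x,\tau,v)/|v|\to\infty$ as $|v|\to\infty$, uniformly in $(x,\tau)$.
\end{enumerate}
Besides $R=|v|^p/p$, this allows anisotropic mobilities, activation thresholds and glide constraints. By \ref{R2}, for each $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{eq:superlinear}
|v|\le C_\eps+\eps R(x,\tau,v).
\end{equation}

\subsection{Trajectories}

The varicurrents used in \cite[Section~3]{CKR} are determined by their velocity-attached slices, so we work with the slices directly. Let $e_0$ be the unit vector in the time direction.

\begin{definition}[Trajectory]
Let $0<b<\infty$. A weak${}^*$ measurable family $(\mu(t))_{0<t<b}$ of positive measures on $\cZ$ is a \emph{trajectory from $T_0\in X$ to $T_1\in X$} if its masses are essentially bounded, $\int_0^b\cR(\mu(t))\dd t<\infty$, and the $(1+k)$-current
\[
\langle S[\mu],\omega\rangle=\int_0^b\!\!\int\langle(e_0+v)\wedge\tau,\omega(t,x)\rangle\dd\mu(t)\dd t
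\]
is integral with boundary $\delta_b\times T_1-\delta_0\times T_0$. We write $\cY_\infty(T_0)$ for the families on $(0,\infty)$ whose restriction to each $(0,b)$ is a trajectory from $T_0$. The subset $\cY_\gamma(T_0)$ is defined by $\M(\mu(t))\le\gamma$ a.e.
\end{definition}

The next two lemmas extend \cite[Lemma~3.2 and Proposition~3.6]{CKR} to general $R$.

\begin{lemma}[States]\label{lem:states}
Let $\mu$ be a trajectory on $(0,b)$ with masses at most $M$. There is a continuous curve $T_\mu\colon[0,b]\to X_M$ such that, for all $s<t$, the restriction of $\mu$ to $(s,t)$ is a trajectory from $T_\mu(s)$ to $T_\mu(t)$. Moreover, $T_\mu(t)=T[\hmu(t)]$ for a.e.\ $t$, and
\begin{gather}
\F(T_\mu(t)-T_\mu(s))\le\int_s^t\!\!\int|v|\dd\mu(r)\dd r,\label{eq:flat}\\
\langle T_\mu(t),\omega_t\rangle-\langle T_\mu(s),\omega_s\rangle=\int_s^t\!\!\int\bigl[\langle\tau,\partial_r\omega_r\rangle+\langle v\wedge\tau,\mathrm d\omega_r\rangle\bigr]\dd\mu(r)\dd r\label{eq:transport}
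\end{gather}
for every smooth family $(\omega_r)$ of $k$-forms on $\R^d$.
\end{lemma}

\begin{proof}
For a.e.\ $t$, slicing gives $T_\mu(t)\in X$ with
\[
\partial(S[\mu]\mres(0,t))=\delta_t\times T_\mu(t)-\delta_0\times T_0.
\]
Testing $S[\mu]$ with forms $\mathrm dt\wedge\beta$ shows that $T_\mu(t)=T[\hmu(t)]\in X_M$ a.e. The spatial projection of $S[\mu]\mres(s,t)$ has boundary $T_\mu(t)-T_\mu(s)$ and mass at most $\int_s^t\!\int|v|$, which is finite by \eqref{eq:superlinear}. This proves \eqref{eq:flat} for a.e.\ $s,t$. Hence $T_\mu$ extends continuously to $[0,b]$, and the boundary formula extends to all times. Testing it with $\omega$ gives \eqref{eq:transport}.
\end{proof}

Trajectories with matching endpoints can be concatenated. We also use the following \emph{extension property}. If $\mu$ has bounded masses and finite dissipation on $(0,b)$ and is a trajectory on $(0,b')$ for each $b'<b$, then it is a trajectory on $(0,b)$. Indeed, $T_\mu(b')$ converges as $b'\uparrow b$ by \eqref{eq:flat}, and the closure theorem applies to the currents $S[\mu]\mres(0,b')$.

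\begin{lemma}[Compactness]\label{lem:compact}
Let $\mu_n\in\cY_M(T_0)$ satisfy $\sup_n\int_0^\infty\cR(\mu_n(t))\dd t<\infty$. There are a subsequence and $\mu\in\cY_M(T_0)$ such that $T_{\mu_n}\to T_\mu$ locally uniformly and, for each bounded interval $I$,
\[
\int_I\hmu_n(t)\dd t\overset*\rightharpoonup\int_I\hmu(t)\dd t,\qquad\int_I\cR(\mu(t))\dd t\le\liminf_{n\to\infty}\int_I\cR(\mu_n(t))\dd t.
\]
\end{lemma}

\begin{proof}
By \ref{R2}, $|v|$ is uniformly integrable for the measures $\mathrm dt\otimes\mu_n(t)$ on each $[0,b]\times\cZ$. By Prokhorov's theorem, a subsequence converges narrowly on these sets for $b\in\mathbb N$. The time marginal of the limit is at most $M\mathcal L^1$. So the limit has the form $\mathrm dt\otimes\mu(t)$ with $\M(\mu(t))\le M$, and narrow convergence holds on every $I\times\cZ$. This gives the two displayed assertions.

By uniform integrability we may also test with continuous functions of linear growth in $v$. Thus $S[\mu_n]\mres(0,b)\overset*\rightharpoonup S[\mu]\mres(0,b)$ for every $b$, with bounded masses and boundary masses. The closure theorem and the convergence of the boundaries give $\mu\in\cY_M(T_0)$ and $T_{\mu_n}(b)\to T_\mu(b)$. The convergence is locally uniform because the curves are equicontinuous by \eqref{eq:superlinear} and \eqref{eq:flat}.
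\end{proof}

\section{Construction of solutions}\label{sec:existence}

\subsection{Assumptions on the energy}

We fix an energy $\W\colon X\to[0,\infty]$ and a \emph{mass budget} $m\colon\{\W<\infty\}\to[0,\infty)$ with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} \textbf{Lower semicontinuity:} $\W$ is lower semicontinuous on each $X_M$.
\item\label{W2} \textbf{Coercivity:} $m\ge\M$, and $m$ is bounded on $\{\W\le e\}$ for each $e<\infty$.
\end{enumerate}
Two cases are of interest. In the \emph{intrinsic setting} we take $m=\M$. Then \ref{W2} is the coercivity assumption (E3) of \cite{CKR}, and no parameter is left. In the \emph{$\gamma$-setting} we take $R=|v|^p/p$, redefine $\W$ as $+\infty$ outside $X_\gamma$, and take $m\equiv\gamma$. Then \ref{W2} is automatic.

\subsection{The solution concept}

\begin{definition}[Dual dissipation]\label{def:slope}
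For $\W(T)<\infty$ let
\[
\cP^+(T)=\sup_\nu\,\limsup_{h\downarrow0}\frac1h\Bigl[\W(T)-\W(T_\nu(h))-\int_0^h\cR(\nu(t))\dd t\Bigr],
\]
where $\nu$ ranges over the \emph{competitors} at $T$, meaning the $\nu\in\cY_\infty(T)$ with
\[
\operatorname*{ess\,lim\,sup}_{t\downarrow0}\M(\nu(t))\le m(T).
\]
We also put $\cA(T)=\{V\in\cV:T[V]=T,\ \M(V)\le m(T)\}$.
\end{definition}

The stationary competitor $\nu(t)=V_T\otimes\delta_0$ shows that $\cP^+\ge0$. In the $\gamma$-setting, $\cP^+\ge\cP^+_\gamma$. The set $\cA(T)$ is compact and convex, and in the intrinsic setting it equals $\{V_T\}$ by \eqref{eq:elementary}. If $\nu$ is a competitor at $T$, then, outside a null set of times,
\begin{equation}\label{eq:germ}
\dist(\widehat\nu(t),\cA(T))\to0\qquad\text{as }t\downarrow0,
\end{equation}
since every accumulation point of $\widehat\nu(t)$ has barycenter $T$ and mass at most $m(T)$.

The relaxation of $\cP^+$ has to allow for convex combinations, because varifold slices may oscillate rapidly in time while their barycenters and energies converge.

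\begin{definition}[Relaxed dual dissipation]\label{def:relaxed}
For $V\in\cV$, $e\ge0$ and $r>0$, let $\cP_r(V,e)$ be the infimum of $\sum_i\theta_i\cP^+(T_i)$ over all at most countable families of weights $\theta_i>0$, states $T_i$ and varifolds $V_i\in\cA(T_i)$ such that
\[
\sum_i\theta_i=1,\qquad\F(T_i-T[V])<r,\qquad|\W(T_i)-e|<r,\qquad\Bigl\|\sum_i\theta_iV_i-V\Bigr\|_*<r.
\]
Here $\inf\emptyset=\infty$. We set $\cP(V,e)=\sup_{r>0}\cP_r(V,e)$.
\end{definition}

An inequality for $\cP$ implies the same inequality for any smaller function, but an identity does not. We therefore treat smaller functions at the same time.

\begin{definition}[Slope function]
A \emph{slope function} is a lower semicontinuous function $G\colon\cV\times[0,\infty)\to[0,\infty]$ with $G\le\cP$ such that, for each $e_0$, there is $M$ with $G(V,e)=\infty$ whenever $e\le e_0$ and $\M(V)>M$. We write
\[
G_*(T,e)=\inf\{G(V,e):T[V]=T\}.
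\]
\end{definition}

\begin{lemma}[Properties of $\cP$]\label{lem:P}
The function $\cP$ is a slope function, and $\cP_*$ is the limiting slope
\begin{equation}\label{eq:limiting}
\cP_*(T,e)=\sup_{r>0}\,\inf\{\cP^+(T'):\F(T'-T)<r,\ |\W(T')-e|<r\}.
\end{equation}
In the $\gamma$-setting, $\cP(V,e)\ge\cP^-_\gamma(T[V])$ on $\cV_\gamma$, and $\cP(V,e)=\infty$ if $\M(V)>\gamma$.
\end{lemma}

\begin{proof}
If $(V_n,e_n)\to(V,e)$, then $\F(T[V_n]-T[V])\to0$. Hence $\cP_r(V,e)\le\cP_{r/2}(V_n,e_n)\le\cP(V_n,e_n)$ for large $n$, which proves lower semicontinuity. If $\cP(V,e)<\infty$, then $V$ is a limit of combinations as in Definition~\ref{def:relaxed}, so
\[
\M(V)\le\sup\{m(T'):\W(T')\le e+1\}.
\]
The inequality ``$\ge$'' in \eqref{eq:limiting} is immediate. For the converse, suppose that the right-hand side is finite, and choose $T_n\to T$ with $\W(T_n)\to e$ that realize it. By \ref{W2}, a subsequence of $V_{T_n}$ converges to some $V$ with $T[V]=T$, and $\cP(V,e)\le\lim_n\cP^+(T_n)$. The last assertion follows from the mass estimate and from $\cP^+\ge\cP^+_\gamma$.
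\end{proof}

\begin{definition}[Solution]\label{def:solution}
Let $G$ be a slope function and $\W(T_0)<\infty$. A \emph{$G$-solution} from $T_0$ consists of $\mu\in\cY_\infty(T_0)$ and a right-continuous $E\colon[0,\infty)\to[0,\infty)$ such that $E(0)=\W(T_0)$, $E\ge\W\circ T_\mu$, and
\begin{equation}\label{eq:EDI}
E(t)+\int_s^t\bigl[\cR(\mu(r))+G(\hmu(r),E(r))\bigr]\dd r\le E(s)\qquad\text{for all }0\le s\le t.
\end{equation}
\end{definition}

\begin{remark}\label{rem:E}
A $\cP$-solution is a $G$-solution for every slope function $G$. In the $\gamma$-setting it lies in $\cY_\gamma(T_0)$ and satisfies \eqref{eq:CKR}, by Lemma~\ref{lem:P}. Since $\cP$ is finite a.e.\ along a $\cP$-solution, $E(t)$ is for a.e.\ $t$ a limit of energies of states converging to $T_\mu(t)$. If $\W$ is continuous on its sublevel sets, it follows that $E=\W\circ T_\mu$ a.e., and then everywhere by right-continuity.
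\end{remark}

\subsection{Descent chains}

Fix $T_0$ with $\W(T_0)<\infty$ and put $M=1+\sup\{m(T):\W(T)\le\W(T_0)\}$. For $0<\eps<1$ define the truncated slope
\[
q_\eps(T)=\min\{(1-\eps)\cP^+(T),\,1/\eps\}.
\]

\begin{lemma}[Descent chain]\label{lem:chain}
There are $\mu_\eps\in\cY_M(T_0)$ and a partition of $[0,\infty)$ into countably many intervals $[a,b)$ of length at most $\eps$, called steps, with the following properties. Put $\overline T_\eps(t)=T_{\mu_\eps}(a)$ for $t$ in the step $[a,b)$. Then
\begin{equation}\label{eq:close}
\F(T_{\mu_\eps}(t)-\overline T_\eps(t))\le\eps\ \text{ for all }t,\qquad\dist\bigl(\hmu_\eps(t),\cA(\overline T_\eps(t))\bigr)\le\eps\ \text{ for a.e.\ }t,
\end{equation}
and the function
\begin{equation}\label{eq:monotone}
a\mapsto\W(T_{\mu_\eps}(a))+\int_0^a\bigl[\cR(\mu_\eps(t))+q_\eps(\overline T_\eps(t))\bigr]\dd t
\end{equation}
is nonincreasing on the set of left endpoints of steps.
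\end{lemma}

\begin{proof}
We first construct one step from a state $T$ with $\W(T)\le\W(T_0)$. There are a competitor $\nu$ at $T$ and arbitrarily small $h>0$ with
\[
\W(T_\nu(h))+\int_0^h\cR(\nu(t))\dd t+h\,q_\eps(T)\le\W(T).
\]
If $\cP^+(T)=0$, the stationary competitor has this property. Otherwise $q_\eps(T)<\cP^+(T)$, and it follows from Definition~\ref{def:slope}. By \eqref{eq:germ} we can take $h\le\eps$ so small that $\F(T_\nu(t)-T)\le\eps$ on $[0,h]$, and that $\M(\nu(t))\le M$ and $\dist(\widehat\nu(t),\cA(T))\le\eps$ a.e.\ on $(0,h)$.

Now we define, by recursion over countable ordinals, times $t_\alpha$ and a trajectory on $(0,t_\alpha)$ such that \eqref{eq:monotone} is nonincreasing on $\{t_\beta:\beta\le\alpha\}$. Start with $t_0=0$. At a successor ordinal, append one step from the state that has been reached. At a limit ordinal put $t_\alpha=\sup_{\beta<\alpha}t_\beta$, and stop if $t_\alpha=\infty$. If $t_\alpha<\infty$, the family built so far has masses at most $M$ and dissipation at most $\W(T_0)$. By the extension property it is a trajectory on $(0,t_\alpha)$. Its states are continuous, so \ref{W1} preserves the monotonicity of \eqref{eq:monotone} at $t_\alpha$.

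The real line does not contain uncountably many disjoint intervals of positive length. Hence the recursion stops at a countable ordinal. For $t\ge0$, the least $\beta$ with $t_\beta>t$ is a successor, so the steps $[t_\alpha,t_{\alpha+1})$ cover $[0,\infty)$.
\end{proof}

\subsection{The limit \texorpdfstring{$\eps\to0$}{of small steps}}

\begin{theorem}[Existence of solutions]\label{thm:EDI}
Assume \ref{W1} and \ref{W2}. From every $T_0\in X$ with $\W(T_0)<\infty$ there is a $\cP$-solution.
\end{theorem}

\begin{proof}
Take $\eps_n\to0$, and let $\mu_n$ and $\overline T_n$ be given by Lemma~\ref{lem:chain}. Put $E_n=\W\circ\overline T_n$ and $q_n=q_{\eps_n}\circ\overline T_n$. The functions $E_n$ are nonincreasing, $E_n(0)=\W(T_0)$, and \eqref{eq:monotone} gives
\begin{equation}\label{eq:discrete}
E_n(t+\eps_n)+\int_s^t\bigl[\cR(\mu_n(r))+q_n(r)\bigr]\dd r\le E_n(s)\qquad\text{for }0\le s\le t.
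\end{equation}
Pass to a subsequence along which $\mu_n$ converges to some $\mu\in\cY_M(T_0)$ as in Lemma~\ref{lem:compact}, $E_n\to E_\infty$ pointwise by Helly's theorem, and $q_n\mathcal L^1$ converges weakly${}^*$ to a measure $\pi$. By \eqref{eq:close}, $\overline T_n\to T_\mu$ locally uniformly. Hence $E_\infty\ge\W\circ T_\mu$.

Let $E(t)=E_\infty(t+)$. Continuity of $T_\mu$ and \ref{W1} give $E\ge\W\circ T_\mu$, and in particular $E(0)=\W(T_0)$. For $s<s'<t'<t$, we pass to the limit in \eqref{eq:discrete} on $(s',t')$ and then let $s'\downarrow s$ and $t'\uparrow t$. This yields
\[
E(t)+\int_s^t\cR(\mu(r))\dd r+\pi((s,t))\le E(s).
\]
It remains to prove that
\begin{equation}\label{eq:density}
\frac{\mathrm d\pi}{\mathrm d\mathcal L^1}(t)\ge\cP(\hmu(t),E(t))\qquad\text{for a.e.\ }t.
\end{equation}

Almost every $t$ has the following properties: $E_\infty$ is continuous at $t$; $T[\hmu(t)]=T_\mu(t)$; the mean of $\hmu$ over $I=[t,t+h]$ tends to $\hmu(t)$ as $h\downarrow0$; and $\pi(I)/h$ tends to the density of $\pi$ at $t$. Fix such a $t$ and $r>0$. If $h$ is small, then
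\[
\sup_{s\in I}\F(T_\mu(s)-T_\mu(t))<\frac r2,\quad E(t)-E_\infty(t+h)<\frac r2,\quad\Bigl\|\frac1h\int_I\hmu(s)\dd s-\hmu(t)\Bigr\|_*<\frac r2.
\]
Fix such an $h$. Since $E_n$ is monotone, for large $n$ we have
\[
\F(\overline T_n(s)-T_\mu(t))<r\quad\text{and}\quad|\W(\overline T_n(s))-E(t)|<r\qquad\text{for all }s\in I.
\]

Let $I_n=\{s\in I:q_n(s)<1/\eps_n\}$. By \eqref{eq:discrete}, $|I\setminus I_n|\le\eps_n\W(T_0)$. On $I_n$ we have $q_n=(1-\eps_n)\cP^+\circ\overline T_n$. For each step $J$ of $\mu_n$ with $|J\cap I_n|>0$, let $T_J$ be the value of $\overline T_n$ on $J$, and put $\theta_J=|J\cap I_n|/|I_n|$. By \eqref{eq:close} and the convexity of $\cA(T_J)$, the mean of $\hmu_n$ over $J\cap I_n$ lies within $\eps_n$ of some $V_J\in\cA(T_J)$. Consequently $\sum_J\theta_JV_J\to\frac1h\int_I\hmu(s)\dd s$ as $n\to\infty$. For large $n$ the family $(\theta_J,T_J,V_J)$ is thus admissible in Definition~\ref{def:relaxed}, and
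\[
\cP_r(\hmu(t),E(t))\le\limsup_{n\to\infty}\frac1{(1-\eps_n)|I_n|}\int_Iq_n(s)\dd s\le\frac{\pi(I)}h.
\]
Letting $h\downarrow0$ and then $r\downarrow0$ proves \eqref{eq:density}.
\end{proof}

\section{Energy-dissipation balance}\label{sec:balance}

For a $G$-solution $(\mu,E)$, inequality \eqref{eq:EDI} means that there is a finite positive measure $\sigma$ on $(0,\infty)$ with
\begin{equation}\label{eq:balance}
E(t)+\int_s^t\bigl[\cR(\mu(r))+G(\hmu(r),E(r))\bigr]\dd r+\sigma((s,t])=E(s)\qquad\text{for all }0\le s\le t.
\end{equation}

\begin{definition}[Balanced solution]
A $G$-solution is \emph{balanced} if $\sigma$ is concentrated on
\[
\{t:E(t-)>E(t)\}\cup\{t:G_*(T_\mu(t),E(t))=\infty\}.
\]
\end{definition}

This set is Lebesgue null, because $G$ is integrable along the solution. So a balanced solution satisfies $-\dot E=\cR+G$ almost everywhere.

To produce a balanced solution, we slow a given one down wherever it loses more energy than \eqref{eq:EDI} requires. Absorbing the Cantor part of $E$ requires a change of time that is not absolutely continuous. We use the following selection theorem \cite[Proposition~7.33]{BS}. Let $Y$ be a metric space, $Z$ a compact metric space, $D\subset Y\times Z$ closed, and $f\colon D\to[0,\infty]$ lower semicontinuous. Then $y\mapsto\min\{f(y,z):(y,z)\in D\}$ is lower semicontinuous on the projection of $D$, and a minimizer can be chosen as a Borel function of $y$.

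\begin{proposition}[Change of time]\label{prop:time}
If there is a $G$-solution from $T_0$, then there is a balanced one.
\end{proposition}

\begin{proof}
Let $(\mu,E)$ be a $G$-solution and write $T=T_\mu$. Choose $M$ such that $G(V,e)=\infty$ for $e\le E(0)$ and $\M(V)>M$. Then $\mu\in\cY_M(T_0)$. By the selection theorem with $Z=\cV_M$, the function $G_*$ is lower semicontinuous on $X_M\times[0,E(0)]$, and its infimum is attained there. Moreover, there is a Borel map $t\mapsto V(t)\in\cV_M$ with
\[
T[V(t)]=T(t),\qquad G(V(t),E(t))=g(t):=G_*(T(t),E(t)).
\]

\emph{Step 1: The first critical time.} With $E(0-)=E(0)$, the set
\[
\Lambda=\{(t,e):t\ge0,\ e\in\{E(t-),E(t)\}\}
\]
is closed. Let $t_*\in[0,\infty]$ be the infimum of the times $t$ for which $G_*(T(t),e)=0$ for some $(t,e)\in\Lambda$. By compactness, $G_*(T(t),e)$ has a positive lower bound on $\Lambda\cap\{t\le b\}$ for each $b<t_*$. Likewise, if $t_*<\infty$, there are $e_*\in\{E(t_*-),E(t_*)\}$ and $V_*\in\cV_M$ with $T[V_*]=T(t_*)$ and $G(V_*,e_*)=0$. If $t_*=0$, the constant pair $(V_*\otimes\delta_0,e_*)$ is a balanced solution. So assume $t_*>0$.

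\emph{Step 2: The new time.} On $[0,t_*)$ write $-\mathrm dE=a(t)\dd t+\sigma_0$ with $\sigma_0$ singular. For $\lambda\ge1$ put
\[
H(t,\lambda)=\lambda\int R(x,\tau,v/\lambda)\dd\mu(t)+\lambda\,G(\hmu(t),E(t)).
\]
Choose a Borel null set $N\subset[0,t_*)$ that carries $\sigma_0$, and outside which $T[\hmu(t)]=T(t)$ and $H(t,1)\le a(t)<\infty$. This is possible by \eqref{eq:EDI}.

If $R(x,\tau,v)<\infty$, then $\theta\mapsto R(x,\tau,\theta v)$ is convex, lower semicontinuous and bounded by $R(x,\tau,v)$ on $[0,1]$, hence continuous there. By dominated convergence, $H(t,\cdot)$ is continuous for $t\notin N$. Also $H(t,\lambda)\ge\lambda g(t)$. Therefore
\[
\lambda(t)=\inf\{\lambda\in\mathbb Q:\lambda\ge1,\ H(t,\lambda)>a(t)\}
\]
is measurable and satisfies $H(t,\lambda(t))=a(t)$ and $1\le\lambda(t)\le a(t)/g(t)$. Let $N'$ be the set of $t\in N$ at which $E$ is continuous and $g(t)<\infty$. Define
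\[
\varphi(t)=\int_0^t\lambda(r)\dd r+\int_{N'\cap[0,t]}\frac{\mathrm d\sigma_0}{g}.
\]
By Step~1, $\varphi$ is finite on $[0,t_*)$. It is continuous, since $\sigma_0$ has no atoms in $N'$, and it is strictly increasing. So it is a homeomorphism onto an interval $[0,s_*)$ with $s_*\ge t_*$. Put $\widetilde E(\varphi(t))=E(t)$ and
\[
\widetilde\mu(\varphi(t))=\begin{cases}\bigl((x,\tau,v)\mapsto(x,\tau,v/\lambda(t))\bigr)_\#\mu(t),&t\notin N,\\ V(t)\otimes\delta_0,&t\in N.\end{cases}
\]
The map $\varphi$ pushes the measure $\mathrm d\varphi$ forward to Lebesgue measure. Hence, for $s<t<t_*$,
\[
\int_{\varphi(s)}^{\varphi(t)}\bigl[\cR(\widetilde\mu(r))+G(\widehat{\widetilde\mu}(r),\widetilde E(r))\bigr]\dd r=\int_s^ta(r)\dd r+\sigma_0(N'\cap(s,t]).
\]
Thus $(\widetilde\mu,\widetilde E)$ satisfies \eqref{eq:balance} on $[0,s_*)$ with $\sigma=\varphi_\#(\sigma_0\mres(N\setminus N'))$.

\emph{Step 3: Integrality.} Fix $b<t_*$. Let $\varphi_n$ be piecewise affine interpolants of $\varphi$ on $[0,b]$ with mesh tending to zero. Let $S_n$ be the pushforward of $S[\mu]\mres(0,b)$ under $(t,x)\mapsto(\varphi_n(t),x)$. These currents are integral, their boundary is $\delta_{\varphi(b)}\times T(b)-\delta_0\times T_0$, and their mass is at most $M\varphi(b)+\int_0^b\!\int|v|\dd\mu(t)\dd t$. Write a test form as $\omega=\mathrm dt\wedge\beta+\alpha$, where $\alpha$ and $\beta$ do not contain $\mathrm dt$. Then
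\[
\langle S_n,\omega\rangle=\int_0^b\langle T(t),\beta(\varphi_n(t),\cdot)\rangle\dd\varphi_n(t)+\int_0^b\!\!\int\langle v\wedge\tau,\alpha(\varphi_n(t),x)\rangle\dd\mu(t)\dd t.
\]
Since $T$ is continuous and $\varphi_n\to\varphi$ uniformly, this converges to the same expression with $\varphi$ in place of $\varphi_n$. By the definition of $\widetilde\mu$, that expression equals $\langle S[\widetilde\mu]\mres(0,\varphi(b)),\omega\rangle$. By the closure theorem, $\widetilde\mu$ is a trajectory from $T_0$ to $T(b)$ on $(0,\varphi(b))$. In particular $T_{\widetilde\mu}\circ\varphi=T$. It follows that $\widetilde E\ge\W\circ T_{\widetilde\mu}$ and that $\sigma$ is concentrated on the required set.

If $s_*=\infty$, we are done. Otherwise $t_*<\infty$, and by the extension property $\widetilde\mu$ is a trajectory on $(0,s_*)$ ending at $T(t_*)$. On $[s_*,\infty)$ we put $\widetilde\mu=V_*\otimes\delta_0$ and $\widetilde E=e_*\ge\W(T(t_*))$. Both $\cR$ and $G$ vanish there, and $\sigma$ gains at most an atom at a jump of $\widetilde E$.
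\end{proof}

We can now prove the main result.

\begin{theorem}[Existence of balanced solutions]\label{thm:main}
Assume \ref{W1} and \ref{W2}. Let $G=\cP$, or let $G$ be any other slope function. For every $T_0\in X$ with $\W(T_0)<\infty$ and every $\delta>0$ there is a balanced $G$-solution $(\mu,E)$ from $T_0$ such that
\[
\W(T_\mu(t))\le E(t)\le\W(T_\mu(t))+\delta\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:EDI} and Proposition~\ref{prop:time}, a balanced $G$-solution starts from every state of finite energy. Take one from $T_0$ and consider its hidden energy $D=E-\W\circ T_\mu$. Since $E$ is right-continuous and $\W\circ T_\mu$ is lower semicontinuous, we have $\limsup_{s\downarrow t}D(s)\le D(t)$ for all $t$. Also $D(0)=0$. Hence $t_1=\inf\{t:D(t)>\delta\}$ is positive, and $D(t_1)\ge\delta$ if $t_1<\infty$.

If $t_1=\infty$, we are done. Otherwise keep the solution on $[0,t_1)$, and continue it with a balanced $G$-solution from $T_\mu(t_1)$. The new function $E$ jumps down at $t_1$ to the value $\W(T_\mu(t_1))$, and the jump is at least $\delta$. So the concatenation is again a balanced $G$-solution. We repeat the procedure from $t_1$. Since $E\ge0$, it ends after at most $\W(T_0)/\delta$ restarts.
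\end{proof}

For continuous energies the result can be stated entirely in the terms of \cite{CKR}.

\begin{corollary}[Balance with a mass bound]\label{cor:gamma}
Let $\W\colon X_\gamma\to[0,\infty)$ be continuous and $T_0\in X_\gamma$. There are $\mu\in\cY_\gamma(T_0)$ and a positive measure $\sigma$, concentrated on the null set $\{t:\cP_\gamma^-(T_\mu(t))=\infty\}$, such that
\[
\W(T_\mu(t))+\int_s^t\bigl[\cR_p(\mu(r))+\cP^-_\gamma(T_\mu(r))\bigr]\dd r+\sigma((s,t])=\W(T_\mu(s))\qquad\text{for all }0\le s\le t.
\]
In particular, \eqref{eq:CKR} holds with equality if $\cP_\gamma^-$ is finite. This is the case whenever $\W$ is Lipschitz with respect to $\F$.
\end{corollary}

\begin{proof}
Work in the $\gamma$-setting. Put $G(V,e)=\cP^-_\gamma(T[V])$ if $\M(V)\le\gamma$ and $e=\W(T[V])$, and $G(V,e)=\infty$ otherwise. By Lemma~\ref{lem:P} and the continuity of $\W$, this is a slope function. As in Remark~\ref{rem:E}, every $G$-solution has $E=\W\circ T_\mu$, which has no jumps. Now apply Theorem~\ref{thm:main}. If $\W$ is $L$-Lipschitz, then \eqref{eq:flat} and Young's inequality give $\cP^+_\gamma\le\gamma L^{p'}/p'$.
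\end{proof}

\begin{remark}
The balance comes from selecting a solution, and no chain rule is proved. We do not claim that every solution is balanced, nor that balanced solutions obey a pointwise force law in general. The next section shows that the force law does hold for line-tension energies while the flow is smooth, under the hypotheses of Theorem~\ref{thm:ws}.
\end{remark}

\section{Line-tension energies and weak-strong uniqueness}\label{sec:ws}

\subsection{The explicit balance}

In this section we use the intrinsic setting and $R=|v|^p/p$. Let $F\colon\R^d\times\Wedge^k\R^d\to[0,\infty)$ be positively $1$-homogeneous in $\tau$ and smooth for $\tau\ne0$. Assume that, for some $\kappa>0$, the functions $\tau\mapsto F(x,\tau)-\kappa|\tau|$ are convex and nonnegative. Let
\[
K(T,T')=\iint\mathsf K(x,y)[\vec T(x),\vec T'(y)]\dd\|T\|(x)\dd\|T'\|(y)
\]
be a symmetric positive semidefinite bilinear form with a smooth kernel $\mathsf K$. Define the smooth $k$-form $\omega_{T'}$ by $\langle T,\omega_{T'}\rangle=K(T,T')$. We consider
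\[
\Wb(V)=\int F\dd V+\tfrac12K(T[V],T[V]),\qquad\W(T)=\Wb(V_T).
\]
For $k=1$ this models an anisotropic core energy together with a regularized elastic interaction. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Wb(V)\ge\W(T[V])+\kappa\bigl(\M(V)-\M(T[V])\bigr).
\end{equation}
Since $\Wb$ is continuous on $\cV$, this implies \ref{W1}. Condition \ref{W2} follows from $\Wb\ge\kappa\M$.

Let $B\in C_c^\infty(\Omega;\R^d)$ have the flow $\phi_s$ and the Lie derivative $L_B$. The first variation of the energy is
\[
\W'(V)B=\int F_B\dd V+\langle T[V],L_B\omega_{T[V]}\rangle,\qquad F_B(x,\tau)=\partial_s\big|_{s=0}F\bigl(\phi_s(x),\Wedge^kD\phi_s(x)\tau\bigr).
\]
Define
\[
\cQ(V)=\sup_B\Bigl\{-\W'(V)B-\frac1p\int|B|^p\dd V\Bigr\}.
\]
By duality, $\cQ(V)$ is finite exactly when $\W'(V)B=-\int f(x)\cdot B(x)\dd V$ for a force $f\in L^{p'}$. In that case $\cQ(V)=\frac1{p'}\int_{\Omega\times\mathcal O^k}|f|^{p'}\dd V$. Put $G_\cQ(V,e)=\cQ(V)$ if $e=\Wb(V)$, and $G_\cQ(V,e)=\infty$ otherwise.

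\begin{lemma}[Lower bound by the force]\label{lem:Q}
The function $G_\cQ$ is a slope function.
\end{lemma}

\begin{proof}
The function $\cQ$ is a supremum of continuous functions, and $\Wb\ge\kappa\M$ is continuous. So only $G_\cQ\le\cP$ needs proof. Given $T$ and $B$, let $T_s=(\phi_s)_*T$, and attach to $V_{T_s}$ the normal part of $B$ as velocity. The associated space-time current is the image of $\pt{(0,\infty)}\times T$ under $(s,x)\mapsto(s,\phi_s(x))$, and $\M(T_s)\to\M(T)$. So this is a competitor at $T$, and
\begin{equation}\label{eq:inner}
\cP^+(T)\ge-\W'(V_T)B-\frac1p\int|B|^p\dd V_T.
\end{equation}
As functions of the varifold, both $\Wb$ and the right-hand side of \eqref{eq:inner} have the form $\Phi(V)=\int u\dd V+\Phi_0(T[V])$, with $u$ continuous and $\Phi_0$ continuous on each $X_M$. For families as in Definition~\ref{def:relaxed} with $r\to0$, we have $V_i=V_{T_i}$ and hence $\sum_i\theta_i\Phi(V_{T_i})\to\Phi(V)$. If $\cP(V,e)<\infty$, it follows that $e=\Wb(V)$ and $\cP(V,e)\ge\cQ(V)$.
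\end{proof}

Theorem~\ref{thm:main} with $G=G_\cQ$ and with $\kappa\delta$ in place of $\delta$, together with \eqref{eq:jensen}, now gives a statement in which no relaxation appears.

\begin{corollary}[Balance for line-tension energies]\label{cor:line}
For every $T_0\in X$ and $\delta>0$ there are $\mu\in\cY_\infty(T_0)$ and a positive measure $\sigma\perp\mathcal L^1$ such that, for a.e.\ $t$,
\begin{gather*}
\Wb(\hmu(t))+\int_0^t\bigl[\cR_p(\mu(s))+\cQ(\hmu(s))\bigr]\dd s+\sigma((0,t])=\W(T_0),\\
\M(\mu(t))\le\M(T_\mu(t))+\delta.
\end{gather*}
\end{corollary}

We do not know whether $\delta=0$ is possible within this class of energies. For $\W=\M$ and $p=2$, the question is close to the existence of Ilmanen's matching motions \cite{Ilm}.

\subsection{Calibrations}

Let $\Sigma\subset\Omega$ be a smooth, closed, oriented, embedded $k$-dimensional submanifold, which we identify with its current. Let $\rho(x,\tau)$ be the distance from $(x,\tau)$ to $\widehat\Sigma=\{(y,\vec\Sigma(y)):y\in\Sigma\}$, and let $\Pi$ be the nearest-point projection onto $\Sigma$. Choose a smooth function $\zeta$ of $\dist(x,\Sigma)^2$ with values in $[0,1]$, supported in a tubular neighborhood of $\Sigma$, such that $\zeta=1$ on $\Sigma$ and $1-\zeta\ge c\dist(\cdot,\Sigma)^2$ on $\overline\Omega$. Define $k$-forms $\xi,\Xi$, a function $\psi$ and a vector $g(x,\tau)$ by
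\begin{gather*}
\xi(x)=\zeta(x)\,D_\tau F(x,\vec\Sigma(\Pi x)),\qquad\Xi=\xi+\omega_\Sigma,\\
\psi(x,\tau)=F(x,\tau)-\langle\tau,\xi(x)\rangle,\qquad g(x,\tau)\cdot w=-\langle w\wedge\tau,\mathrm d\Xi(x)\rangle\quad(w\in\R^d).
\end{gather*}

\begin{lemma}[The slope of a smooth state]\label{lem:calibration}
We have $\psi\ge0$ on $\R^d\times\Wedge^k\R^d$, $\psi=0$ on $\widehat\Sigma$, and $\psi\ge c\rho^2$ on $\overline\Omega\times\mathcal O^k$. For $V\in\cV$ and $U=T[V]-\Sigma$,
\begin{equation}\label{eq:relative}
\Wb(V)-\W(\Sigma)-\langle U,\Xi\rangle=\int\psi\dd V+\tfrac12K(U,U)\ge c\int\rho^2\dd V.
\end{equation}
The force on $\Sigma$ is $f_\Sigma(x)=g(x,\vec\Sigma(x))$, and
\begin{equation}\label{eq:classical}
\cP^+(\Sigma)=\cP(V_\Sigma,\W(\Sigma))=\cQ(V_\Sigma)=\frac1{p'}\int_\Sigma|f_\Sigma|^{p'}\dd\mathcal H^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_0=\vec\Sigma(\Pi x)$. Convexity and homogeneity of $F-\kappa|\cdot|$ give
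\[
F(x,\tau)-\langle\tau,D_\tau F(x,\tau_0)\rangle\ge\kappa(|\tau|-\tau\cdot\tau_0),
\]
and the left-hand side vanishes for $\tau=\tau_0$. Hence $\psi=0$ on $\widehat\Sigma$, and
\[
\psi\ge\kappa\zeta\,(|\tau|-\tau\cdot\tau_0)+\kappa(1-\zeta)|\tau|\ge0.
\]
For $|\tau|=1$ and $x$ in the tubular neighborhood, this is at least $\frac\kappa8|\tau-\tau_0|^2+\frac\kappa2(1-\zeta)\ge c\rho^2$. Outside that neighborhood, $\psi\ge\kappa$. The identity in \eqref{eq:relative} follows by expanding $K(U,U)$ and using $\int\psi\dd V_\Sigma=0$.

By \eqref{eq:relative}, $\Sigma$ minimizes $T\mapsto\W(T)-\langle T,\Xi\rangle$. With Cartan's formula and $\partial\Sigma=0$ we obtain
\[
\W'(V_\Sigma)B=\langle\Sigma,L_B\Xi\rangle=-\int g\cdot B\dd V_\Sigma,
\]
which identifies $f_\Sigma$. For a competitor $\nu$ at $\Sigma$, we combine \eqref{eq:relative}, \eqref{eq:transport} and Young's inequality to get
\[
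\W(\Sigma)-\W(T_\nu(h))\le\int_0^h\!\!\int g\cdot v\dd\nu(t)\dd t\le\int_0^h\Bigl[\cR_p(\nu(t))+\frac1{p'}\int|g|^{p'}\dd\widehat\nu(t)\Bigr]\dd t.
\]
By \eqref{eq:germ}, $\widehat\nu(t)\to V_\Sigma$. Hence $\cP^+(\Sigma)\le\cQ(V_\Sigma)$. Finally, $\cQ(V_\Sigma)\le\cP(V_\Sigma,\W(\Sigma))\le\cP^+(\Sigma)$ by Lemma~\ref{lem:Q} and Definition~\ref{def:relaxed}.
\end{proof}

\subsection{Weak-strong uniqueness}

A \emph{classical solution} is a smooth family $(\Sigma_t)_{0\le t\le b}$ of such submanifolds whose normal velocity $\bar v$ satisfies $|\bar v|^{p-2}\bar v=f_{\Sigma_t}$. For $\W=\M$ and $p=2$ this is mean curvature flow. By \eqref{eq:classical}, a classical solution satisfies \eqref{eq:balance} on $[0,b]$ with $G=\cP$, $E(t)=\W(\Sigma_t)$ and $\sigma=0$.

\begin{theorem}[Weak-strong uniqueness]\label{thm:ws}
Let $(\Sigma_t)_{0\le t\le b}$ be a classical solution. Assume that $1<p\le2$, or that $\bar v$ vanishes nowhere. Let $(\mu,E)$ be a $\cP$-solution from $\Sigma_0$, or merely a $G_\cQ$-solution. Then $T_\mu(t)=\Sigma_t$ for all $t\in[0,b]$. Moreover, for a.e.\ $t\in[0,b]$ we have $\hmu(t)=V_{\Sigma_t}$, and $v=\bar v$ holds $\mu(t)$-a.e.
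\end{theorem}

\begin{proof}
We use the objects of Lemma~\ref{lem:calibration} for each $\Sigma_t$. They can be chosen smoothly in $t$, with uniform constants. Choose a smooth family $B_t\in C_c^\infty(\Omega;\R^d)$ with $B_t=\bar v\circ\Pi$ near $\Sigma_t$. Its flow $\phi_{s,t}$ maps $\Sigma_s$ onto $\Sigma_t$. Write $\mathsf D=\partial_t+L_B$ and $U=T_\mu-\Sigma$. By \eqref{eq:transport}, Cartan's formula and $\partial T_\mu=0$, every smooth family of $k$-forms satisfies
\begin{equation}\label{eq:U}
\frac{\mathrm d}{\mathrm dt}\langle U,\omega\rangle=\langle U,\mathsf D\omega\rangle+\int\langle(v-B)\wedge\tau,\mathrm d\omega\rangle\dd\mu(t)\qquad\text{for a.e.\ }t.
\end{equation}
Let $\chi(r)=\min\{r^2,r\}$ and
\[
A(t)=\int_0^t\!\!\int\chi(|v-B|)\dd\mu(s)\dd s,\qquad[U]=\sup\{\langle U,\omega\rangle:\|\omega\|_{C^1(\overline\Omega)}\le1\}.
\]
The function $A$ and the slice masses are bounded on $[0,b]$. Apply \eqref{eq:U} on $[0,t]$ to the forms $\omega_s=\phi_{s,t}^*\omega$, for which $\mathsf D\omega_s=0$. Since $U(0)=0$,
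\begin{equation}\label{eq:Ubound}
[U(t)]\le C\int_0^t\!\!\int|v-B|\dd\mu(s)\dd s\le C\bigl(A(t)^{1/2}+A(t)\bigr)\le CA(t)^{1/2}.
\end{equation}

For a.e.\ $t$ we have $E(t)=\Wb(\hmu(t))$. We use \eqref{eq:relative}, then \eqref{eq:EDI} with $B_s$ as test field in $\cQ$, the identity $\frac{\mathrm d}{\mathrm dt}\W(\Sigma_t)=\W'(V_{\Sigma_t})B_t$, and \eqref{eq:U} with $\omega=\Xi$. This gives
\begin{equation}\label{eq:gronwall}
c\int\rho^2\dd\hmu(t)\le E(t)-\W(\Sigma_t)-\langle U(t),\Xi_t\rangle\le\int_0^t(I_1+I_2)\dd s,
\end{equation}
where
\begin{align*}
I_1&=\int\Bigl[\frac1p|B|^p-\frac1p|v|^p+g\cdot(v-B)\Bigr]\dd\mu(s),\\
I_2&=\W'(\hmu(s))B-\W'(V_{\Sigma_s})B-\langle U,\mathsf D\Xi\rangle.
\end{align*}

\emph{Estimate of $I_1$.} Recall the elementary inequality
\[
\frac1p|v|^p-\frac1p|B|^p-|B|^{p-2}B\cdot(v-B)\ge c_p(|v|+|B|)^{p-2}|v-B|^2.
\]
Near $\Sigma_s$, its right-hand side is at least $2c\chi(|v-B|)$. For $p\le2$ this holds because $B$ is bounded, and for $p>2$ because $|B|$ is bounded below there. Near $\widehat\Sigma_s$ we also have
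\[
\bigl|g-|B|^{p-2}B\bigr|=|g-f_{\Sigma_s}\circ\Pi|\le C\rho.
\]
If $\rho\le\rho_0$ with $\rho_0$ small, then $C\rho r\le c\chi(r)+C'\rho^2$ for all $r\ge0$. So the integrand of $I_1$ is at most $C\rho^2-c\chi(|v-B|)$ on $\{\rho\le\rho_0\}$. The same bound holds on $\{\rho>\rho_0\}$ with a larger $C$, because $g$ and $B$ are bounded and $p>1$. Thus
\[
I_1\le C\int\rho^2\dd\hmu(s)-c\dot A(s).
\]

\emph{Estimate of $I_2$.} Put $\dot\psi(x,\tau)=F_B(x,\tau)-\langle\tau,\mathsf D\xi(x)\rangle$. This is the derivative at $t=s$ of
\[
\Psi(t,x,\tau)=\psi_t\bigl(\phi_{s,t}(x),\Wedge^kD\phi_{s,t}(x)\tau\bigr).
\]
The function $\Psi$ is nonnegative and smooth for $\tau\ne0$, and it vanishes on $\widehat\Sigma_s$ for every $t$. Hence its gradient in $(x,\tau)$ also vanishes there for every $t$. Differentiating in $t$ shows that $\dot\psi$ and its gradient vanish on $\widehat\Sigma_s$. So $|\dot\psi|\le C\rho^2$, and the terms of $I_2$ involving $F$ and $\xi$ add up to $\int\dot\psi\dd\hmu(s)$.

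For the remaining terms, the symmetry of $K$ gives $\langle U,\partial_t\omega_\Sigma\rangle=\langle\Sigma,L_B\omega_U\rangle$. They therefore add up to
\[
\langle T_\mu,L_B\omega_{T_\mu}\rangle-\langle\Sigma,L_B\omega_\Sigma\rangle-\langle\Sigma,L_B\omega_U\rangle-\langle U,L_B\omega_\Sigma\rangle=\langle U,L_B\omega_U\rangle.
\]
Since the kernel is smooth, $\|\omega_U\|_{C^2(\overline\Omega)}\le C[U]$. With \eqref{eq:Ubound} we conclude that
\[
I_2\le C\int\rho^2\dd\hmu(s)+CA(s).
\]

Inserting both estimates in \eqref{eq:gronwall}, we find that the bounded function $y(t)=\int\rho^2\dd\hmu(t)+A(t)$ satisfies $y(t)\le C\int_0^ty(s)\dd s$ for a.e.\ $t$. By Gronwall's lemma, $y=0$ a.e. Hence $v=B$ almost everywhere, $U\equiv0$ by \eqref{eq:Ubound}, and $\hmu(t)$ is concentrated on $\widehat\Sigma_t$ for a.e.\ $t$. The only such varifold with barycenter $\Sigma_t$ is $V_{\Sigma_t}$.
\end{proof}

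\begin{remark}[The range of $p$]
For $p>2$ the condition on $\bar v$ cannot be dropped. Let $k=0$, $d=1$, $K=0$, and $F(x,\tau)=(2-x^2)|\tau|$ near $0$. The equation for one point is $|\dot x|^{p-2}\dot x=2x$. It is solved by $x\equiv0$ and, for a suitable $c>0$ and small $t$, by $x(t)=ct^{(p-1)/(p-2)}$. By \eqref{eq:classical} and Theorem~\ref{thm:EDI}, both extend to $\cP$-solutions from $\pt0$.
\end{remark}

\section{Appendix: Calculations for the examples}

\subsection{Calculations for Example~\ref{ex:gamma}}

The following operation is an exact form of the cancellation in the Thousand Cuts example of \cite{CKR}. For a trajectory $\nu$ and $\lambda\ge1$ put
\[
\nu^\lambda(t)=\frac{\lambda+1}2\,(x,\tau,v/\lambda)_\#\nu(t)+\frac{\lambda-1}2\,(x,-\tau,-v/\lambda)_\#\nu(t).
\]
This multiplies masses by $\lambda$ and divides speeds by $\lambda$. It leaves the space-time current unchanged, because
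\[
\frac{\lambda+1}2\Bigl(e_0+\frac v\lambda\Bigr)\wedge\tau-\frac{\lambda-1}2\Bigl(e_0-\frac v\lambda\Bigr)\wedge\tau=(e_0+v)\wedge\tau.
\]
Let $0\ne T\in X_\gamma$, $\lambda=\gamma/\M(T)$ and $b>0$. Let $\nu$ be the trajectory obtained by transporting $T$ along $x\mapsto e^{-\lambda bt}x$, as in the proof of Lemma~\ref{lem:Q}. It stays in the closed unit ball, its speeds are at most $\lambda b$, and its masses are $e^{-k\lambda bt}\M(T)$. So $\nu^\lambda\in\cY_\gamma(T)$ has speeds at most $b$, and \eqref{eq:Pgamma} gives
\[
\cP^+_\gamma(T)\ge\gamma\,(kb-b^p/p).
\]
The maximum over $b$ is $\gamma k^{p'}/p'$. Since $X_\gamma\setminus\{0\}$ is open in $X_\gamma$, this proves \eqref{eq:slope-gamma}. Without a mass bound, $\lambda$ is arbitrary, so both the slope and its envelope are infinite at every $T\ne0$.

\subsection{Calculations for Example~\ref{ex:comb}}

Let $\Omega=B_2(0)\subset\R^3$ and $a_j=2^{-j}$ for $j\ge1$. Consider the segments
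\[
L=[0,1]\times\{0\}^2,\qquad L_j=\bigl\{\bigl(s,\,a_j(s-a_j),\,a_j^2(s-a_j)\bigr):a_j\le s\le1\bigr\}.
\]
The $L_j$ are pairwise disjoint and converge to $L$, and $L_j$ meets $L$ only at $(a_j,0,0)$. Thus $\Gamma=L\cup\bigcup_jL_j$ is compact. Put $\Gamma_j=L_j\cup\bigl([\frac34a_j,a_j]\times\{0\}^2\bigr)$ and define
\[
w(x)=u(x)-x_1,\qquad u=\begin{cases}3-a_j&\text{on }\Gamma_j,\\3&\text{on }\Gamma\setminus\bigcup_j\Gamma_j,\\6&\text{on }\overline\Omega\setminus\Gamma.\end{cases}
\]
Each sublevel set of $u$ is a finite union of sets $\Gamma_j$, or $\Gamma$, or $\overline\Omega$. Hence $w$ is lower semicontinuous. From every $x$ with $|x|<1$ there is a short segment, in direction $(1,0,0)$ or $(1,a_j,a_j^2)$, on which $u\le u(x)$. Along it, $x_1$ grows at rate at least $1/2$ per unit length. So $\cP^+_1$ and $\cP^+$ are at least $2^{-p'}/p'$ at $\pt x$. The same bound holds for $\cP_1^-(\pt x)$, and by \eqref{eq:limiting} for $\cP_*(\pt x,e)$ with $e\le\sup w$.

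A solution from $\pt0$ has energy at most $3$, so its states are $\pt{x(t)}$ for a continuous path $x$. The slope bound gives $w(x(t))<3$ for $t>0$. Hence $x(t)\in\Gamma\setminus\{0\}$ for $t>0$.

The sets $L_j\setminus L$ are disjoint and relatively open in $\Gamma$, and $(a_j,0,0)$ is the only boundary point of $L_j\setminus L$. So each excursion of $x$ away from $L$ starts at some $(a_j,0,0)$ and, if it ends, ends at the same point. Replacing each excursion by this constant gives a continuous path $y$ in $L$ with $y(0)=0$ and $y(t)\ne0$ for $t>0$. For large $j$ there are therefore times $s<t$ with
\[
y(s)=(\tfrac78a_j,0,0),\qquad y(t)=(\tfrac54a_j,0,0).
\]
Near these two times $y$ avoids the branch points, so $x=y$ there. Hence $w\circ x$ is continuous at $s$ and at $t$, and
\[
w(x(s))=3-\tfrac{15}8a_j<3-\tfrac54a_j=w(x(t)).
\]
Thus $w\circ x$ does not agree a.e.\ with any nonincreasing function.

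\subsection{Calculations for Example~\ref{ex:cantor}}

Let $\Omega=(-1,3)$, let $\mathcal C\subset[0,1]$ be the middle-thirds Cantor set, and let $\mathfrak c$ be the Cantor function, extended by constants. Put
\[
w(x)=C-\mathfrak c(x)-\int_0^x\dist(y,\mathcal C)^{-1/3}\dd y,
\]
with $C$ so large that $w\ge0$. The integral is finite because $2<3^{2/3}$. The function $w$ is continuous and strictly decreasing, and $\mathcal L^1(w(\mathcal C))=1$.

Moving to the right at constant speed shows that $\cP^+_1$ and $\cP^+$ are at least $\frac1{p'}\dist(x,\mathcal C)^{-p'/3}$ at $\pt x$, for $x<3$. This bound is lower semicontinuous in $x$, so it passes to the relaxed slopes as before. Along a solution $\pt{x(t)}$ from $\pt0$, the relaxed slope is integrable over $(0,\infty)$. Hence the path spends finite time in $[-1,2]$, and so it passes through every point of $\mathcal C$. For the same reason, $Z=\{t:x(t)\in\mathcal C\}$ is a null set. Thus $w\circ x$ maps the null set $Z$ onto a set of measure one, and it is not locally absolutely continuous. For a $\cP$-solution we have $E=w\circ x$, by the argument of Remark~\ref{rem:E}, and therefore $\sigma\ne0$.

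\end{document}
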